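\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,longtable}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\mmf}{\mathit{mmf}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\TMF}{\mathit{TMF}}
\newcommand{\kb}{\bar\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\De}{\Delta}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\begin{document}

\title{The homotopy ring of $\C$-motivic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{motivic modular forms, Adams-Novikov spectral sequence, hidden extension, exotic periodicity}

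\begin{abstract}
We give generators and relations for the $2$-primary bigraded homotopy ring of the $\C$-motivic modular forms spectrum $\mmf$. This determines the hidden extensions by every element in its Adams-Novikov spectral sequence, and so completes the calculation of Isaksen, Kong, Li, Ruan, and Zhu, who found the extensions by $2$, $\eta$, and $\nu$. We also compute the homotopy ring of $\mmf[\kb^{-1}]$, which answers a problem that they posed.
\end{abstract}

\maketitle

\section{Introduction}

The $\C$-motivic modular forms spectrum $\mmf$ \cite{GIKR} interpolates between two familiar objects. Inverting the element $\tau$ in its homotopy yields the homotopy of $\tmf$, while the homotopy of $\mmf/\tau$ is the Adams-Novikov $E_2$-page for $\tmf$. The ring $\pi_{*,*}\mmf$ records the entire passage from the second to the first, including the products of classes that are hit by classical differentials.

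The rings at the two ends are known. The $E_2$-page was computed by Hopkins and Mahowald, and written accounts appear in \cite{Bau08} \cite{Baer}. Bruner and Rognes \cite{BR21} presented the $2$-primary ring $\pi_*\tmf$ up to one sign, and Isaksen, Kong, Li, Ruan, and Zhu \cite{IKLRZ} found that sign.

Less is known about the ring in between. The main theorem of \cite{IKLRZ} gives the differentials in the motivic Adams-Novikov spectral sequence for $\mmf$, together with the hidden extensions by $2$, $\eta$, and $\nu$. Its authors treat one further family of products. They leave the rest of the multiplicative structure open, while suggesting that their methods should apply, and they ask for a computation of $\mmf[\kb^{-1}]$. Carrick, Davies, and van Nigtevecht \cite{CDvN} later derived the differentials from the descent spectral sequence, computing hidden extensions only as they needed them. Marek \cite{Mar} studied the analogous deformation associated to the Adams spectral sequence.

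In this manuscript we determine the whole ring $\pi_{*,*}\mmf$, in all stems and weights, and also its localization at $\kb$.

\subsection{The input}

We assume the ring structure of the $E_2$-page and the list of Adams-Novikov differentials. Both are restated below. We also use two structural facts: Burklund's synthetic Leibniz rule, and the existence of a transfer from $\TMF_1(3)$ to $\TMF$. We need no Toda brackets, no Adams spectral sequence, and no previously known hidden extensions.

\subsection{Techniques}

Our starting point is the method of \cite[Sections 2.10 and 5]{IKLRZ}, which exploits the linearity of the connecting map $q\colon\mmf/\tau\to\Sigma^{1,-1}\mmf$. We supplement it in three ways.

First, a congruence modulo $12$ locates all possible values of a hidden extension, so that a whole family of products can be treated at once. Second, multiplication by $\kb$ is injective on $\pi_{s,w}\mmf$ whenever $2w>s$. Multiplication by $\tau\kb$ is not, and for this reason we define the elements $\nu_k$ by means of $\mmf/\tau^2$. Third, we specify the generators of infinite order by equations that determine their products. The lifts of $c_4\De^k$ are tied to values of $q$, and the lifts of $2c_6\De^k$ are transfers.

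\subsection{Main results}\label{sec:main}

Write $R=\pi_{*,*}\mmf$. We grade it by the stem $s$ and the \emph{filtration} $f=2w-s$, so $R^{s,f}=\pi_{s,(s+f)/2}\mmf$. Table \ref{tab:gens} lists $41$ elements, whose precise definitions are given in Sections \ref{sec:elements}, \ref{sec:nu}, and \ref{sec:BC}. Their names are adapted from \cite{BR21}.

\begin{longtable}{llll}
\caption{Generators of $\pi_{*,*}\mmf$\label{tab:gens}}\\
\toprule
name & $(s,f)$ & reduction modulo $\tau$ & indices\\
\midrule
$\tau$ & $(0,-2)$ & $0$ & \\
$\kb$ & $(20,4)$ & $g$ & \\
$M$ & $(192,0)$ & $\De^8$ & \\
$\eta_k$ & $(24k+1,1)$ & $\De^kh_1$ & $k=0,1,4$\\
$\nu_k$ & $(24k+3,1)$ & $(k+1)\De^kh_2$ & $k=0,1,2,4,5,6$\\
$\ep_k$ & $(24k+8,2)$ & $\De^kc$ & $k=0,1,4,5$\\
$\kappa_k$ & $(24k+14,2)$ & $\De^kd$ & $k=0,4$\\
$D_k$ & $(24k,0)$ & $e_k\De^k$ & $1\le k\le7$\\
$B_k$ & $(24k+8,0)$ & $c_4\De^k$ & $0\le k\le7$\\
$C_k$ & $(24k+12,0)$ & $2c_6\De^k$ & $0\le k\le7$\\
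\bottomrule
\end{longtable}

Here $e_k=8/\gcd(k,8)$. We usually drop the subscript $0$, and we use the following abbreviations.
\begin{itemize}
\item $D_0=1$, $\nu_3=\tau\eta_1^3$, and $\nu_7=0$. Each family is extended by $x_{k+8}=Mx_k$.
\item $[n\De^k]=(n/e_k)D_k$ when $e_k$ divides $n$.
\item $\lambda_k=\eta\kappa_k$ and $\lambda_{k+1}=\eta_1\kappa_k$ when $4\mid k$. Thus $\lambda_k$ lifts $\De^kh_1d$.
\item $H_{j,k}=\eta^{j-k_0-k_1}\eta_1^{k_0}\eta_4^{k_1}M^{k_2}$, where $k=k_0+4k_1+8k_2$ with $0\le k_0\le3$ and $0\le k_1\le1$, and where $j\ge k_0+k_1$. Thus $H_{j,k}$ lifts $\De^kh_1^j$.
\end{itemize}

\begin{thm}\label{thm:main}
The ring $\pi_{*,*}\mmf$ is the graded commutative $\Z_2$-algebra on the elements of Table \ref{tab:gens}, subject to the relations below. Here $m=i+j$, and the indices run over all non-negative integers for which the symbols are defined. No smaller set of homogeneous elements generates the ring.
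\begin{gather*}
\tau^2\kb\nu_k=0. \tag{R1}\\
2\eta_k=2\ep_k=2\kappa=0,\qquad [8\De^k]\kb=0. \tag{R2}\\
\tfrac12e_{k+1}\nu_k=\tau H_{3,k}\quad(0\le k\le6). \tag{R3}\\
2\nu\nu_{k+2}=\tau^4\kb^2\kappa_k\quad(4\mid k),\qquad 2\kappa_4=\tau^6\kb^3\eta_1^2. \tag{R4}\\
\nu_i\nu_j=(i+1)\nu\nu_m,\qquad \nu_iD_j=e_j\nu_m. \tag{R5}\\
\nu_i\eta_j=\begin{cases}\tau^2\kb\ep_{m-1}& m\equiv1,2\pmod 4,\\ \tau^9\kb^5M^{(m-4)/8}& m\equiv4\pmod 8,\\ 0&\text{otherwise.}\end{cases} \tag{R6}\\
\nu_i\ep_j=\begin{cases}\tau^2\kb\lambda_{m-1}& m\equiv1,2\pmod 4,\\ 0&\text{otherwise.}\end{cases} \tag{R7}\\
\nu_i\kappa_j=\nu_m\kappa,\qquad \nu_{k+1}\kappa=\tau^3\kb^2\eta_k\quad(4\mid k),\qquad \nu\nu_k\kappa=[4\De^k]\kb\quad(2\mid k). \tag{R8}\\
\eta_4^2=M\eta^2,\qquad \eta_1^4=\eta^3\eta_4+\tau^8\kb^5. \tag{R9}\\
\eta_i\ep_j=\begin{cases}\eta\ep_m& m\equiv1\pmod4,\\ \nu^2\nu_m+\tau^7\kb^4\eta_{m-3}& m\equiv4\pmod8,\\ \nu^2\nu_m& m\equiv0,2,6\pmod8.\end{cases} \tag{R10}\\
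\eta_i\kappa_j=\lambda_m,\qquad \ep_i\kappa_j=\tau\kb H_{2,m},\qquad \kappa_i\kappa_j=\tau\kb\ep_m. \tag{R11}\\
\ep_i\ep_j\text{ and }\eta_i\lambda_j\text{ each equal }\begin{cases}\tau^2\kb^2[2\De^{m-1}]& m\equiv1\pmod4,\\ 0&\text{otherwise.}\end{cases} \tag{R12}\\
\begin{gathered}
D_iD_j=[e_ie_j\De^m],\qquad \eta_iD_j=\ep_iD_j=0\quad(8\nmid j),\\
\kappa_iD_4=2\kappa_{i+4},\qquad \kappa_iD_j=0\quad(4\nmid j).
\end{gathered} \tag{R13}\\[3pt]
\begin{gathered}
\kb B_k=H_{4,k+1},\qquad \eta_iB_j=\eta B_m,\qquad B_iB_j=BB_m,\qquad D_iB_j=e_iB_m,\\
\nu_iB_j=\ep_iB_j=\kappa_iB_j=0.
\end{gathered} \tag{R14}\\[3pt]
\begin{gathered}
B_iC_j=BC_m,\qquad D_iC_j=e_iC_m,\qquad C_iC_j=4B^2B_m-[6912\De^{m+1}],\\
\eta_iC_j=\nu_iC_j=\ep_iC_j=\kappa_iC_j=\kb C_j=0.
\end{gathered} \tag{R15}
\end{gather*}
\end{thm}

The spectral sequence has differentials of seven different lengths, but they do not need seven families of relations. All of the $\tau$-power torsion follows from (R1) together with the formulas for products.

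Setting $\tau=1$ gives a presentation of $\pi_*\tmf$. That specialization is not new, since it is the result of \cite{BR21} and \cite{IKLRZ} up to the choice of generators. Several of the motivic relations also appear in \cite{IKLRZ}, mostly in the form of hidden extensions. What is new is the full list of relations, valid without inverting $\tau$, and the fact that the list is complete.

The next theorem answers the first problem in \cite[Section 1.5]{IKLRZ}.

\begin{thm}\label{thm:periodic}
The ring $\pi_{*,*}\mmf[\kb^{-1}]$ is the graded commutative algebra over
\[
(\Z/8)[\tau,M,\kb^{\pm1}]/(\tau^{11})
\]
on the elements $\eta_k$, $\nu_k$, $\ep_k$, $\kappa_k$, and $D_k$, subject to \textup{(R1)--(R13)}. Among the $D_k$, only $D_4$ is needed as a generator.
\end{thm}

After $M$ is inverted too, this spectrum is a Tate construction (Proposition \ref{prop:tate}). We also obtain the exact values of $q$, with no indeterminacy from higher filtration. In the following statement, $b$ is the generator of the $E_2$-page in degree $(5,1)$.

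\begin{thm}\label{thm:q}
The $R$-linear map $q$ is determined by $q(1)=0$ and
\[
q(\De^{k+1})=\tau\kb\nu_k,\qquad q(b\De^k)=H_{4,k},\qquad q(c_6\De^k)=\eta^3B_k .
\]
These values generate the annihilator of $\tau$ in $R$.
\end{thm}

\subsection{Future directions}

We do not address the following two problems, although the presentation may be useful for both. The first is listed in \cite{Mor}.

\begin{problem}
Identify the subring of $\pi_{*,*}\mmf$ that is the image of the motivic stable stems.
\end{problem}

\begin{problem}
Extend Theorem \ref{thm:main} to the non-connective synthetic modular forms spectrum of \cite{CDvN}.
\end{problem}

\subsection{Outline}

Section \ref{sec:background} states our input and finds the possible values of hidden extensions. Sections \ref{sec:nu}, \ref{sec:hidden}, and \ref{sec:BC} verify the relations, in an order in which each proof uses only earlier results. Section \ref{sec:complete} shows that there are no further relations, and Section \ref{sec:periodic} inverts $\kb$. The two tables that are used throughout are in Section \ref{sec:tables}.

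\subsection{Conventions}

Everything is completed at $2$, unless stated otherwise. We use the product for which Betti realization is multiplicative, as in the filtered model of \cite{GIKR}. Thus graded commutativity means $xy=(-1)^{ss'}yx$ for elements in stems $s$ and $s'$. It does not force elements in odd stems to square to zero.

\section{Background}\label{sec:background}

\subsection{The spectra $\mmf/\tau$ and $\mmf/\tau^2$}

Both quotients are commutative $\mmf$-algebras. Let $E=\pi_{*,*}\mmf/\tau$ and $Q=\pi_{*,*}\mmf/\tau^2$, with reduction maps $\iota\colon R\to E$ and $\rho\colon R\to Q$. The connecting maps
\[
q\colon E^{s,f}\to R^{s-1,f+3},\qquad \partial\colon Q^{s,f}\to R^{s-1,f+5}
\]
are maps of right $R$-modules. Their images are the kernels of $\tau$ and $\tau^2$ respectively. The composite of $Q\to E$ with $q$ is $\tau\partial$. We write
\[
Z=\ker q=\operatorname{im}\iota\cong R/\tau R .
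\]

The following is a case of Burklund's Leibniz rule. The map $\rho\partial$ is called $\delta_4^8$ in \cite{CDvN}, because the motivic $\tau$ is the square of the synthetic one.

\begin{thm}[{\cite[Theorem 2.34]{CDvN}}]\label{thm:leibniz}
The map $\rho\partial\colon Q\to Q$ is a derivation.
\end{thm}

\subsection{The $E_2$-page}\label{sec:E2}

The ring $E$ is the classical Adams-Novikov $E_2$-page for $\tmf$ \cite[Section 2.8]{IKLRZ}. We recall it from \cite[Section 7]{Bau08}. The relations are conveniently collected, with $\De$ inverted, in \cite[Section 1.4]{Beh20}. The generators and their degrees are
\[
h_1\ (1,1),\quad h_2\ (3,1),\quad b\ (5,1),\quad c\ (8,2),\quad d\ (14,2),\quad g\ (20,4),
\]
together with the modular forms $c_4$, $c_6$, and $\De$ in degrees $(8,0)$, $(12,0)$, and $(24,0)$. The elements $b$, $c_4$, and $c_6$ are called $h_1v_1^2$, $P$, and $4a$ in \cite{IKLRZ}. The relations are
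\begin{gather*}
2h_1=2b=4h_2=2h_2^2=2c=2d=0,\qquad h_1h_2=h_2c=c^2=cd=d^2=h_1^2d=0,\\
h_2^3=h_1c,\qquad h_2^2d=4g,\qquad (b,c_4,c_6)\cdot(h_2,c,d)=0,\qquad c_6^2=c_4^3-1728\De,\\
b^2=h_1^2c_4,\qquad bc_4=h_1c_6,\qquad bc_6=h_1c_4^2,\qquad gc_4=\De h_1^4,\qquad gc_6=\De h_1^3b .
\end{gather*}
Additively, $E$ is the direct sum of the cyclic groups generated by the products of powers of $\De$ with the following classes, where $a,j,n\ge0$:
\begin{itemize}
\item $c_4^a$ and $c_4^ac_6$, of infinite order;
\item $g^{n+1}$, of order $8$, and $h_2g^n$, of order $4$;
\item $h_1^{j+1}c_4^{a+1}$, $h_1^{j+1}c_4^ac_6$, $h_1^{j+1}g^n$, $h_1^jbg^n$, and $g^n\{h_2^2,c,h_1c,d,h_1d,h_2d\}$, of order $2$.
\end{itemize}
In particular, multiplication by $g$ is injective in positive filtration.

\subsection{Differentials}

The next theorem restates the differentials of \cite[Theorem 1.1]{IKLRZ}, with the consequences of the Leibniz rule written out. See also \cite{Bau08} and \cite{CDvN}.

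\begin{thm}[\cite{IKLRZ}]\label{thm:diff}
In the motivic Adams-Novikov spectral sequence $E[\tau]\Rightarrow R$, we have $d_3(b)=\tau h_1^4$ and $d_3(c_6)=\tau h_1^3c_4$, while $d_3$ vanishes on the other generators. Up to units, the longer differentials are
\[
d_{2r+1}(x)=\tau^r\,y\,g^{n_0}
\]
for the rows of Table \ref{tab:diff}, together with their multiples by powers of $\tau$, $g$, and $\De^8$.
\end{thm}

This spectral sequence is the $\tau$-Bockstein spectral sequence \cite[Section 2.9]{IKLRZ} \cite[Theorem 9.19]{BHS}. In particular, $Z$ is the ring of permanent cycles in $E$. By Theorem \ref{thm:diff}, it is the direct sum of the cyclic groups generated by the products of powers of $\De^8$ with the following classes, where $0\le k\le7$ and $a,n\ge0$:
\begin{enumerate}
\item[(Z1)] $e_k\De^k$, $c_4^{a+1}\De^k$, and $2c_4^ac_6\De^k$, of infinite order;
\item[(Z2)] $h_1^jc_4^{a+1}\De^k$ for $j\ge1$, and $h_1^jg^n\De^k$ for $j\ge4$, of order $2$;
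\item[(Z3)] $e_k\De^kg^{n+1}$, of order $8/e_k$;
\item[(Z4)] $yg^n$, where $y$ is a class of positive filtration in any row of Table \ref{tab:diff} but the last. These have order $2$, except that $(k+1)\De^kh_2g^n$ has order $4$ when $k$ is even.
\end{enumerate}

Let $N_j\subseteq Z$ consist of the classes that are hit classically by $d_3,\dots,d_{2j+1}$. Thus $N_0=0$, and $N_1$ is spanned by the classes in (Z2) of filtration at least $3$. For $j\ge1$, the group $N_j$ is spanned by $N_1$ and the classes $yg^n\De^{8a}$ with $r\le j$ and $n\ge n_0$. Multiplication by $\tau^j$ induces isomorphisms
\begin{equation}\label{eq:gr}
Z/N_j\cong\tau^jR/\tau^{j+1}R .
\end{equation}
By convergence, $R^{s,f}=0$ for $f>s$. So the $\tau$-adic filtration is finite in each degree.

\subsection{Correction terms}

A relation in $Z$ lifts to $R$ up to an element of $\tau R$, which we call a \emph{correction term}. Say that a degree $(s,f)$ is \emph{regular} if $f\ge1$, or if $f=0$ and $8\mid s$.

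\begin{lem}\label{lem:regular}
In a regular degree, $\tau R$ has one composition factor $\Z/2$ for each expression
\[
\tau^jyg^n\De^{8a},\qquad 1\le j<r,\quad n,a\ge0,
\]
of that degree, where $y$ and $r$ come from a row of Table \ref{tab:diff}. If $j+p<r$ for all of these expressions, then multiplication by $\tau^p\kb^l$ is injective on this group for every $l\ge0$. Here $\kb$ is any lift of $g$.
\end{lem}

\begin{proof}
By \eqref{eq:gr}, all of these expressions are composition factors. We must exclude the other factors of $\tau R$.

A class in (Z1) or (Z2) that is not in $N_1$ has filtration at most $2$. Its $\tau$ multiples have negative filtration, except for $\tau h_1^2c_4^{a+1}\De^k$. This has filtration $0$ and stem congruent to $2$ modulo $8$.

The remaining factors have the form $\tau^jyg^n\De^{8a}$ with $j\ge r$ and $n<n_0$. The differential on $x$ shows that $f(y)+4n_0=f(x)+2r+1$. Therefore such a factor has filtration at most $f(x)-3\le0$. Filtration $0$ requires $f(x)=3$ and $n=n_0-1$. Four rows of the table have $f(x)=3$, and they give the stems $24k+60$, $24k+20$, $24k+42$, and $150$ modulo $192$. None is divisible by $8$.

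Under the last hypothesis, \eqref{eq:gr} shows that $\tau^p\kb^l$ acts injectively on the associated graded group.
\end{proof}

\begin{cor}\label{cor:inj}
\mbox{}
\begin{enumerate}
\item Multiplication by $\kb$ is injective on $\tau R$ in regular degrees, and on all of $R^{s,f}$ when $f\ge1$.
\item For $s+f$ even, Betti realization $R^{s,f}\to\pi_s\tmf$ is injective when $f\le2$ and bijective when $f\le0$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take $p=0$ in Lemma \ref{lem:regular}, and recall that $g$ acts injectively on $E$ in positive filtration. For (2), the kernel of $\tau\colon R^{s,f}\to R^{s,f-2}$ is a quotient of $E^{s+1,f-3}$, and its cokernel embeds in $E^{s,f-2}$. The ring $E$ vanishes in negative filtration, and $\pi_s\tmf$ is the colimit along $\tau$.
\end{proof}

To locate the expressions of Lemma \ref{lem:regular}, we use the grading $u=(s-5f)/2$. It satisfies
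\[
u(g)=0,\qquad u(\tau)=5,\qquad u(\De)=12 .
\]
We say that a degree has \emph{type $(\sigma,t)$ and index $m$} if $s\equiv\sigma\pmod4$ and $u=12m+t$. Types and indices add under multiplication. The degrees of $\eta_k$, $\nu_k$, $\ep_k$, $\kappa_k$, $D_k$, and $B_k$ have index $k$, and their types are
\[
(1,-2),\quad(3,-1),\quad(0,-1),\quad(2,2),\quad(0,0),\quad(0,4)
\]
respectively. The degree of $\kb$ has type $(0,0)$ and index $0$.

\begin{prop}\label{prop:corr}
In a regular degree of one of the types in Table \ref{tab:corr}, every composition factor of $\tau R$ is listed in that table.
\end{prop}

\begin{proof}
Let $y$ have type $(\sigma_y,t_y)$ and index $k$, as shown in Table \ref{tab:diff}. The expression $\tau^jyg^n\De^{8a}$ has type $(\sigma,t)$ and index $m$ exactly when
\[
\sigma_y=\sigma,\qquad 12(k+8a)+t_y+5j=12m+t .
\]
This forces $j\equiv5(t-t_y)\pmod{12}$. Since $1\le j<r\le11$, each class $y$ allows at most one value of $j$, and then $m$ is determined modulo $8$. Table \ref{tab:corr} lists the solutions.

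For example, consider the type $(0,-3)$. The rows with $t_y=0$ require $j=9$. This is less than $r$ only for $y=1$, and then $m\equiv4$. The row $y=\De^kc$ requires $j=2$, and then $m\equiv k+1$.
\end{proof}

Most of our proofs have the same form. We check that a product reduces to zero in $E$, and read from Table \ref{tab:corr} that its degree contains at most one non-zero correction term. It then remains to decide whether the product is zero.

\subsection{Homotopy elements}\label{sec:elements}

Table \ref{tab:corr} shows no correction terms in the degrees of $\kb$, $M$, $\eta_k$, $\ep_k$, $\kappa$, and $D_k$. We define these elements to be the unique lifts of the classes in Table \ref{tab:gens}.

The class $\De^4d$ has two lifts, which differ by $\tau^6\kb^3\eta_1^2$. For now, $\kappa_4$ denotes either of them. We choose one in Proposition \ref{prop:R4}.

\begin{prop}\label{prop:easy}
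The relations \textup{(R2)} hold, as do
\[
\eta_4^2=M\eta^2,\qquad \eta_i\kappa_j=\lambda_m,\qquad D_iD_j=[e_ie_j\De^m],\qquad \eta_iD_j=0\quad(8\nmid j).
\]
\end{prop}

\begin{proof}
Each holds in $E$ and lies in a regular degree without correction terms.
\end{proof}

\section{The elements $\nu_k$}\label{sec:nu}

Since $d_3(\De)=0$, the class $\De$ lifts to $Q$. Since $E^{24k,2}=0$, the map $Q^{24k,0}\to E^{24k,0}$ is injective. So the lift is unique, and we also call it $\De$. For the same reason,
\begin{equation}\label{eq:rhoD}
\rho(D_k)=e_k\De^k,\qquad\rho(M)=\De^8 .
\end{equation}

\begin{lem}\label{lem:divide}
$(24k+3,1)$
Multiplication by $\kb$ is a bijection from $R^{24k+3,1}$ to $R^{24k+23,5}$, and it is injective on $Q^{24k+3,1}$.
\end{lem}

\begin{proof}
In these two degrees, $E$ is cyclic on $\De^kh_2$ and on $\De^kh_2g$. By (Z4), multiplication by $g$ matches their subgroups of permanent cycles. Both degrees have type $(3,-1)$. Their correction terms are generated by $\tau H_{3,k}$ and $\tau\kb H_{3,k}$, or are both zero if $k\equiv7\pmod8$. This proves the first claim.

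The group $Q^{24k+3,1}$ is an extension of a subgroup of $E^{24k+3,1}$ by $\tau\cdot(E/N_1)^{24k+3,3}$. The latter is generated by $\tau\De^kh_1^3$. Multiplication by $g$ is injective on both pieces, because $\De^kh_1^3g$ is not in $N_1$.
\end{proof}

\begin{defn}\label{defn:nu}
For $k\ge0$, let $\nu_k$ be the unique element of $R^{24k+3,1}$ such that $\partial(\De^{k+1})=\kb\nu_k$.
\end{defn}

Multiplying this equation by $\tau$ gives $q(\De^{k+1})=\tau\kb\nu_k$, which is the definition in \cite[Section 5]{IKLRZ} up to a sign. The differential on $\De$ shows that $\iota(\nu)$ generates $E^{3,1}$, and we take this generator to be $h_2$. By linearity, every $x$ in $R$ satisfies
\begin{equation}\label{eq:test}
\tau\kb\nu_kx=q\bigl(\De^{k+1}\iota(x)\bigr).
\end{equation}
By exactness, \emph{this element is non-zero if and only if $\De^{k+1}\iota(x)$ supports a differential.}

\begin{lem}\label{lem:rhonu}
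$(24k+3,1)$
We have $\rho(\nu_k)=(k+1)\De^k\rho(\nu)$ in $Q$. In particular, $\iota(\nu_k)=(k+1)\De^kh_2$.
\end{lem}

\begin{proof}
Theorem \ref{thm:leibniz} gives $\rho(\kb\nu_k)=(k+1)\De^k\rho(\kb\nu)$. Lemma \ref{lem:divide} lets us cancel $\kb$.
\end{proof}

The case $k=3$ of this use of the Leibniz rule is how \cite{CDvN} obtains $d_7(\De^4)$.

\begin{prop}\label{prop:R135}
We have $\nu_{k+8}=M\nu_k$, $\nu_7=0$, and $\nu_3=\tau\eta_1^3$, in agreement with Section \ref{sec:main}. The relations \textup{(R1)}, \textup{(R3)}, and \textup{(R5)} hold.
\end{prop}

\begin{proof}
The first two formulas follow from $\De^8=\rho(M)$, and (R1) follows from $\tau^2\partial=0$.

Let $0\le k\le6$. The element $\frac12e_{k+1}\nu_k$ reduces to zero, because $8$ divides $(k+1)e_{k+1}$. It is non-zero by \eqref{eq:test}, because $\frac12e_{k+1}\De^{k+1}$ supports a $d_7$. The only non-zero correction term in its degree is $\tau H_{3,k}$. This proves (R3), whose case $k=3$ is the formula for $\nu_3$.

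Lemma \ref{lem:rhonu} and \eqref{eq:rhoD} give
\begin{gather*}
\kb\nu_j\nu_i=\partial\bigl(\De^{j+1}\rho(\nu_i)\bigr)=(i+1)\,\partial\bigl(\De^{m+1}\rho(\nu)\bigr)=(i+1)\kb\nu_m\nu,\\
\kb\nu_iD_j=\partial(e_j\De^{m+1})=e_j\kb\nu_m .
\end{gather*}
Cancel $\kb$ by Corollary \ref{cor:inj}, and reverse the order of the factors on both sides of the first equation. This yields (R5).
\end{proof}

\begin{rem}
By (R3), the element $\nu$ generates $R^{3,1}\cong\Z/8$. Replacing $g$ by an odd multiple preserves the relations in $E$ and rescales $\nu$ by the inverse multiple. So one may arrange that $\nu$ is the image of the Hopf map.
\end{rem}

\begin{prop}\label{prop:R678}
The relations \textup{(R6)}, \textup{(R7)}, and \textup{(R8)} hold.
\end{prop}

\begin{proof}
The product $\nu_i\eta_j$ reduces to zero and has type $(0,-3)$. There are no correction terms if $m\equiv0,3,7\pmod8$. In the other cases there is one non-zero correction term, and $\De^{m+1}h_1$ supports a $d_9$ or a $d_{23}$. So \eqref{eq:test} proves (R6).

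The product $\nu_i\ep_j$ reduces to zero and has type $(3,-2)$. There is a correction term only if $m\equiv1,2\pmod4$, and then $\De^{m+1}c$ supports a $d_9$. This proves (R7).

Since $4\mid j$, the difference $\nu_i\kappa_j-\nu_m\kappa$ reduces to zero. It is annihilated by $\tau\kb$, because \eqref{eq:test} takes both terms to $q(\De^{m+1}d)$. By Lemma \ref{lem:regular}, multiplication by $\tau\kb$ is injective on correction terms of type $(1,1)$. Hence the difference is zero.

If $4\mid k$, then $\nu_{k+1}\kappa$ reduces to zero. It is non-zero because $\De^{k+2}d$ supports a $d_{11}$, so it equals $\tau^3\kb^2\eta_k$. The last relation in (R8) lifts $\De^kh_2^2d=4\De^kg$ in a degree of type $(0,0)$.
\end{proof}

\begin{prop}\label{prop:R4}
$(54,2)$, $(110,2)$, $(150,2)$
There is exactly one choice of $\kappa_4$ for which \textup{(R4)} holds.
\end{prop}

\begin{proof}
It suffices to consider $k=0$ and $k=4$. The element $2\nu\nu_{k+2}$ reduces to zero and has type $(2,-2)$. Since $2\De^{k+3}h_2$ supports a $d_{13}$, it is not annihilated by $\tau\kb$. For $k=0$, the only possible value is $\tau^4\kb^2\kappa$.

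For $k=4$, the group of correction terms has order $4$. It consists of $0$, the element $\omega=\tau^{10}\kb^5\eta_1^2$, and the products of $\tau^4\kb^2$ with the two lifts of $\De^4d$. By (R3) and (R6),
\begin{equation}\label{eq:omega}
4\nu\nu_6=\tau\eta_1^2\eta_4\nu=\omega\ne0 .
\end{equation}
Now (R1) shows that $\tau\kb\omega=0$. Hence $2\nu\nu_6$ equals $\tau^4\kb^2\kappa_4$ for exactly one lift $\kappa_4$. Then \eqref{eq:omega} implies that $2\kappa_4\ne0$. The only non-zero correction term in this degree is $\tau^6\kb^3\eta_1^2$.
\end{proof}

We fix this choice of $\kappa_4$ from now on.

\begin{rem}
$(150,2)$
The formula for $\nu_i\nu_j$ was observed in \cite{BR21}, and it is derived in \cite[Section 5]{IKLRZ} by cancelling $\tau\kb$. As we have just seen, $\tau\kb$ annihilates the non-zero element $4\nu\nu_6$. So when $m\equiv6\pmod8$, that cancellation gives the formula only modulo $4\nu\nu_m$. Proposition \ref{prop:R135} shows that the formula is nevertheless exact. The product $\nu_4\nu_6$ of \cite[Theorem 1.2]{IKLRZ} is not affected.
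\end{rem}

\section{Hidden extensions}\label{sec:hidden}

We now turn to products that do not involve any $\nu_k$. The relations (R6) and (R7) give
\begin{equation}\label{eq:convert}
\tau^2\kb\ep_k=\nu_{k+1}\eta,\qquad \tau^2\kb\lambda_k=\nu_{k+1}\ep ,
\end{equation}
and these formulas bring such products within reach of \eqref{eq:test}.

\begin{prop}
$(100,4)$
$\eta_1^4=\eta^3\eta_4+\tau^8\kb^5$.
\end{prop}

\begin{proof}
The difference $\eta_1^4-\eta^3\eta_4$ is a correction term of type $(0,4)$ and index $3$, so it is $0$ or $\tau^8\kb^5$. We have $\tau\eta_1^4=\nu_3\eta_1=\tau^9\kb^5\ne0$, whereas $\tau\eta^3\eta_4=4\nu\eta_4=0$.
\end{proof}

\begin{prop}
$(24m+9,3)$
The relation \textup{(R10)} holds.
\end{prop}

\begin{proof}
Both sides reduce to $\De^mh_1c$, and the type is $(1,-3)$. There are no correction terms unless $m\equiv4\pmod8$. In that case, $\eta_i\ep_j-\nu^2\nu_m$ is $0$ or $\tau^7\kb^4\eta_{m-3}$. By \eqref{eq:convert} and (R6),
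\[
\tau^2\kb\,\eta_i\ep_j=\eta\,\eta_i\nu_{j+1}=\eta\,\eta_1\nu_m=\tau^9\kb^5\eta_{m-3}\ne0 .
\]
On the other hand, $\tau^2\kb\,\nu^2\nu_m=0$ by (R1). So the difference is non-zero.
\end{proof}

\begin{prop}
$(24m+22,4)$, $(24m+28,4)$
We have $\ep_i\kappa_j=\tau\kb H_{2,m}$ and $\kappa_i\kappa_j=\tau\kb\ep_m$.
\end{prop}

\begin{proof}
The products reduce to zero, and their types are $(2,1)$ and $(0,4)$. In each case the right side is the only non-zero correction term, so it suffices to show that the products are non-zero. For the first,
\[
\tau^3\kb^2\ep_i\kappa_j=\tau\kb\nu_{i+1}\eta\kappa_j=q(\De^{m+2}h_1d),
\]
and $\De^{m+2}h_1d$ supports a $d_{11}$ because $m\equiv0,1\pmod4$. For the second, (R8) gives
\[
\nu_1\kappa_i\kappa_j=\tau^3\kb^2\eta_i\kappa_j=\tau^3\kb^2\lambda_m ,
\]
which is non-zero by \eqref{eq:gr}.
\end{proof}

\begin{prop}
$(24m+16,4)$
The relation \textup{(R12)} holds.
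\end{prop}

\begin{proof}
Both products reduce to zero and have type $(0,-2)$, so they vanish unless $m\equiv1\pmod4$. The group of correction terms is cyclic of order $4$ if $m\equiv1\pmod8$, and it has order $2$ if $m\equiv5\pmod8$. In either case, its only element of order $2$ is $\tau^2\kb^2[2\De^{m-1}]$.

Both products are annihilated by $2$. By \eqref{eq:convert} and \eqref{eq:test}, multiplying either one by $\tau^3\kb^2$ gives $q(\De^{m+2}h_1c)$. This is non-zero, because $\De^{m+2}h_1c$ supports a $d_{13}$.
\end{proof}

\begin{prop}
The relations \textup{(R13)} hold.
\end{prop}

\begin{proof}
By Proposition \ref{prop:easy}, only $\ep_iD_j$ and $\kappa_iD_j$ remain, where $8\nmid j$. These reduce to zero, since $e_j$ is even.

Up to powers of $M$, the only possible non-zero value of $\ep_iD_j$ is $\tau^7\kb^4$. That element is not annihilated by $\tau^2\kb$. However, $\tau^2\kb\ep_iD_j=\eta\nu_{i+1}D_j=e_j\eta\nu_{m+1}=0$.

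The product $\kappa_iD_j$ has type $(2,2)$, so it vanishes unless $m\equiv4\pmod8$. This settles all cases but $\kappa D_4$ and its multiples by $M$; note that $\kappa_4D_4=0=2\kappa_8$. Finally,
\[
\tau^4\kb^2\kappa D_4=2\nu\nu_2D_4=4\nu\nu_6\ne0
\]
by (R4), (R5), and \eqref{eq:omega}. So $\kappa D_4$ is the non-zero correction term $2\kappa_4$.
\end{proof}

We have now proved (R1)--(R13). The next lemma shows that these relations account for the torsion created by the differentials.

\begin{lem}\label{lem:torsion}
The following are formal consequences of \textup{(R1)--(R13)}.
\begin{enumerate}
\item $\tau H_{4,k}=0$ for all $k$.
\item $\tau^r\kb^{n_0}\tilde y=0$ for each row of Table \ref{tab:diff}, where $\tilde y$ is the lift shown there.
\end{enumerate}
\end{lem}

\begin{proof}
For $k\le6$ with $k\ne3$, the element $\tau H_{4,k}=\eta\cdot\tau H_{3,k}$ is an even multiple of $\eta\nu_k$ by (R3), so it is zero. Also, $\tau H_{4,3}=\nu_3\eta$ and $\tau H_{4,7}=\nu_3\eta_4$ vanish by (R6).

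For (2), by (R1) it suffices to show that $\tau^{r-2}\kb^{n_0-1}\tilde y$ lies in the ideal generated by the $\nu_k$. For $r=2$, this is either evident or the last relation of (R8). For $r=3$, it is (R3). For $r=4$, it follows from \eqref{eq:convert}. For $r=5$, each $\tilde y$ is a multiple of $\eta$ or $\eta_4$, and we use $\tau^3\kb^2\eta_k=\nu_{k+1}\kappa$. For $r=6$, we use (R4) and
\[
\tau^4\kb^3[2\De^k]=\tau^2\kb\,\eta\lambda_{k+1}=\eta\ep\nu_{k+2}.
\]
For $r=11$, we use $\tau^9\kb^5=\nu_4\eta$.
\end{proof}

\section{The elements $B_k$ and $C_k$}\label{sec:BC}

\subsection{Lifts of $c_4\De^k$}

\begin{lem}\label{lem:qb}
$(24k+4,4)$
$q(b\De^k)=H_{4,k}$.
\end{lem}

\begin{proof}
Both sides reduce to $\De^kh_1^4$, because of the differential on $b$. Both are annihilated by $\tau$, by exactness and by Lemma \ref{lem:torsion}. Lemma \ref{lem:regular} shows that $\tau$ acts injectively on correction terms of type $(0,4)$.
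\end{proof}

\begin{prop}\label{prop:B}
$(24k+8,0)$
There is a unique lift $B_k$ of $c_4\De^k$ such that $\kb B_k=H_{4,k+1}$. These lifts satisfy $B_{k+8}=MB_k$ and \textup{(R14)}.
\end{prop}

\begin{proof}
Let $B_k'$ be any lift. Since $gc_4=\De h_1^4$, the difference $\kb B_k'-H_{4,k+1}$ is a correction term of type $(0,4)$ and index $k$. It is therefore $0$, or $\tau\kb\ep_k$, or $\tau^8\kb^5$ times a power of $M$. Each of these is $\kb$ times a correction term, which we subtract from $B_k'$. Uniqueness follows from Corollary \ref{cor:inj}, and it implies that $B_{k+8}=MB_k$.

By Lemma \ref{lem:qb}, every $x$ in $R$ satisfies
\[
\kb B_jx=q\bigl(b\De^{j+1}\iota(x)\bigr).
\]
The right side vanishes when $x$ is $\nu_i$, $\ep_i$, or $\kappa_i$. It depends only on $i+j$ when $x$ is $\eta_i$ or $B_i$, and it equals $e_i\kb B_m$ when $x$ is $D_i$. So each remaining relation in (R14) holds after multiplication by $\kb$. Each also holds modulo $\tau$ and lies in a regular degree. Corollary \ref{cor:inj} lets us cancel $\kb$.
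\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:q}]
The first two values are \eqref{eq:test} and Lemma \ref{lem:qb}. The elements $q(c_6\De^k)$ and $\eta^3B_k$ both reduce to $h_1^3c_4\De^k$. Both are annihilated by $\tau$, since $\tau\eta^3B_k=4\nu B_k=0$. They are equal because $\tau$ acts injectively on correction terms of type $(3,-2)$.

The ring $Z$ contains $h_1$, $h_2$, $c$, $d$, $g$, and $c_4$. By Section \ref{sec:E2}, the classes $\De^k$, $b\De^k$, and $c_6\De^k$ therefore generate $E$ as an $R$-module. Finally, the image of $q$ is the annihilator of $\tau$.
\end{proof}

\subsection{Lifts of $2c_6\De^k$}

The products $B_iC_j$ and $D_iC_j$ do not lie in regular degrees. For example, the degree of $BC$ contains the element $4\tau^2\kb$, which is annihilated by $\kb$. So these products need a different argument.

We recall some facts about level structures. Homotopy groups in this subsection are tensored with $\Z_2$. We have $\pi_*\TMF=\pi_*\tmf[M^{-1}]$. By \cite{MR09}, we have $\pi_*\TMF_1(3)=\Z_2[a_1,a_3,\De^{-1}]$, where
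\[
c_4=a_1^4-24a_1a_3,\qquad c_6=-a_1^6+36a_1^3a_3-216a_3^2 .
\]
The spectra $\TMF[1/3]$ and $\TMF_1(3)$ are the homotopy fixed points of $\TMF(3)$ under $GL_2(\F_3)$ and under a subgroup of index $8$ \cite[Section 7]{MM15}. Hence there is a $\pi_*\TMF$-linear transfer
\[
\tr\colon\pi_*\TMF_1(3)\to\pi_*\TMF .
\]
The modular form underlying $\tr(x)$ is the sum $\Tr(x)$ of the eight conjugates of $x$. The analogous transfer from $\TMF_0(3)$ is used in \cite[Section 3]{MR09}.

\begin{lem}\label{lem:trace}
$\Tr(a_1^3a_3)=2c_6$.
\end{lem}

\begin{proof}
The formulas above show that $z=a_1^2$ satisfies
\[
z^4-6c_4z^2-8c_6z-3c_4^2=0 .
\]
Up to a scalar, this is the $3$-division polynomial of $y^2=x^3-27c_4x-54c_6$ evaluated at $x=3z$. The eight conjugates of $z$ correspond to the eight points of order $3$, so they are the four roots, each taken twice. Newton's identities give $\Tr(z)=0$ and $\Tr(z^3)=48c_6$. Now use $24a_1^3a_3=z^3-c_4z$.
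\end{proof}

\begin{prop}\label{prop:C}
$(24k+12,0)$
There is a unique element $C_k$ of $R^{24k+12,0}$ whose image in $\pi_*\TMF$ is $\tr(a_1^3a_3\De^k)$. It lifts $2c_6\De^k$. These elements satisfy $C_{k+8}=MC_k$ and \textup{(R15)}.
\end{prop}

\begin{proof}
For even $s$, identify $R^{s,0}$ with $\pi_s\tmf$ by Corollary \ref{cor:inj}. Multiplication by $M$ is injective on $R$ by \eqref{eq:gr}, so $\pi_*\tmf$ embeds in $\pi_*\TMF$. This proves uniqueness.

Let $s\ge0$ be a multiple of $4$, and let $K_s=(\tau R)^{s,0}$ be the kernel of the map from $\pi_s\tmf$ to modular forms. Its composition factors have the form $\tau^jyg^n\De^{8a}$, with $y$ in the first four rows of Table \ref{tab:diff}. Here $n<n_0$, since otherwise $j<r$ and the filtration would be positive. Thus $yg^n$ has stem at most $164$, and so $M\colon K_s\to K_{s+192}$ is bijective. It follows that $K_s$ is also the kernel of the map from $\pi_s\TMF$ to modular forms.

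By Lemma \ref{lem:trace}, the element $\tr(a_1^3a_3\De^k)$ differs from any lift of $2c_6\De^k$ to $\pi_*\tmf$ by an element of this kernel. So it lies in $\pi_*\tmf$, which proves existence.

Linearity of the transfer gives $C_{k+8}=MC_k$, $B_iC_j=BC_m$, and $D_iC_j=e_iC_m$. The relation for $C_iC_j$ holds in $E$ and lies in a regular degree of type $(0,0)$.

Since $\pi_*\TMF_1(3)$ is torsion-free, linearity also shows that $C_j$ annihilates all torsion in $\pi_*\tmf$. The products of $C_j$ with $\eta_i$, $\nu_i$, $\ep_i$, $\kappa_i$, and $\tau\kb$ have filtration at most $2$, so they vanish in $R$ by Corollary \ref{cor:inj}. In particular, $\kb C_j$ lies in $q(E^{24j+33,1})$. The group $E^{24j+33,1}$ is spanned by classes $h_1c_4^{a+1}\De^l$, which are permanent cycles. Therefore $\kb C_j=0$.
\end{proof}

\section{Completeness of the relations}\label{sec:complete}

Let $A$ be the algebra presented in Theorem \ref{thm:main}. We have constructed a ring map $\phi\colon A\to R$. Let $A'$ be the algebra on the generators other than $B_k$ and $C_k$, subject to (R1)--(R13).

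A \emph{standard monomial} is a power of $M$ times one of
\[
D_k,\ \ B^aB_k,\ \ B^aC_k;\qquad \eta^jB^aB_k\ (j\ge1),\ \ H_{j,k}\kb^n\ (j\ge4);\qquad D_k\kb^{n+1};\qquad \tilde y\kb^n .
\]
The indices and the classes $y$ are as in (Z1)--(Z4), so the standard monomials lift the generators of $Z$ listed there.

\begin{lem}\label{lem:span}
The map $A/\tau A\to Z$ is an isomorphism. The map $A'/\tau A'\to Z$ is an isomorphism onto the summand $Z'$ spanned by the images of the standard monomials that contain no $B_k$ or $C_k$.
\end{lem}

\begin{proof}
We compute modulo $\tau$. Then all products of the forms
\begin{equation}\label{eq:zero}
\nu_i\eta_j,\qquad \nu_i\ep_j,\qquad \ep_i\ep_j,\qquad \ep_i\kappa_j,\qquad \kappa_i\kappa_j,\qquad \eta_i\lambda_j
\end{equation}
vanish. Also $2\kappa_k=0$ and $4\nu_k=0$ for all $k$, while $2\nu_k=\nu_k\kappa=0$ for odd $k$. Taking $j=0$ in (R5) gives $(k+2)\nu\nu_k=0$. Together with (R4), this shows that $2\nu\nu_k=0$ for all $k$ and that $\nu\nu_k=0$ for odd $k$.

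These facts and (R2) show that each standard monomial is annihilated by the order of its image in $Z$, whenever that order is finite. So it suffices to prove that the standard monomials span.

First consider a monomial with no $B_k$ or $C_k$, using only (R1)--(R13). By (R13), we may assume that it has at most one factor $D_k$. By (R5) and (R13), this factor can be removed if the monomial contains any $\eta_i$, $\nu_i$, $\ep_i$, or $\kappa_i$. If it contains none of these, then it is standard. Apart from powers of $M$ and $\kb$, \eqref{eq:zero} leaves five cases.
\begin{enumerate}
\item \emph{A product of $\eta_i$'s.} By (R9), it equals some $H_{j,k}$.

\item \emph{A product of $\nu_i$'s.} By (R5), it is a multiple of $\nu^a\nu_k$, and we may assume that $k$ is even if $a\ge1$. For even $k$, (R10) writes $\nu^2\nu_k$ in the form $\eta_i\ep_j$. Hence $\nu^3\nu_k=0$, and we may assume that $a\le2$.

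\item \emph{One $\ep_j$ times a product of $\eta_i$'s.} If there is at most one $\eta_i$, then it is standard by (R10). A product $\eta_i\ep_j$ with $i+j$ even is a multiple of $\nu$, so it is annihilated by every $\eta_l$. If $m=i+j$ is odd, then $\eta_i\ep_j=\eta\ep_m=\eta_1\ep_{m-1}$. One of $l+m$ and $l+m-1$ is even, so again $\eta_l\eta_i\ep_j=0$.

\item \emph{One $\kappa_j$ times a product of $\eta_i$'s.} By (R11) and \eqref{eq:zero}, it is $\kappa_j$, some $\lambda_m$, or zero.

\item \emph{One $\kappa_j$ times a product of $\nu_i$'s.} By (R5) and (R8), it is a multiple of $\nu^a\nu_k\kappa$ with $k$ even. This is standard for $a=0$. It equals $[4\De^k]\kb$ for $a=1$. It vanishes for $a\ge2$, since $\nu^2\nu_k$ is a multiple of some $\ep_l$.
\end{enumerate}
This proves the claim for $A'$.

For general monomials, we induct on the number of $B$ factors plus twice the number of $C$ factors. If there are two $C$ factors, then (R15) lowers this number. If there are a $B$ factor and a factor $\kb$, then (R14) lowers it. In any other monomial with a $B$ or $C$ factor, (R14) and (R15) remove all $D_k$. They then reduce the monomial to zero, or to a multiple of $\eta^jB^aB_k$ with $j\ge0$, or to a multiple of $B^aC_k$.
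\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $j\ge0$, Lemma \ref{lem:span} provides a surjection
\[
Z\cong A/\tau A\xrightarrow{\ \tau^j\ }\tau^jA/\tau^{j+1}A .
\]
It annihilates $N_j$, by Lemma \ref{lem:torsion} and the equation $\tau\eta^3B_k=4\nu B_k=0$ in $A$. So we have maps
\[
Z/N_j\longrightarrow\tau^jA/\tau^{j+1}A\xrightarrow{\ \phi\ }\tau^jR/\tau^{j+1}R .
\]
The first is surjective, and the composite is the isomorphism \eqref{eq:gr}. Hence both are isomorphisms.

Every generator satisfies $f\le s$, so $A^{s,f}=0$ for $f>s$. Thus the $\tau$-adic filtrations of $A$ and $R$ are both finite in each degree, and $\phi$ is an isomorphism.

For minimality, let $I$ be the ideal generated by the $41$ generators in the free graded commutative algebra. Each relation is either a tautology, such as $\nu_iD_0=\nu_i$, or lies in $(2)+I^2$. So the generators form a basis of the mod $2$ indecomposables of $R$.
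\end{proof}

\begin{rem}
The proof is effective. Apply the reductions of Lemma \ref{lem:span} to a product while keeping the terms divisible by $\tau$, and repeat on those terms. The process terminates in a sum of standard monomials times powers of $\tau$. For example,
\[
(\ep\ep_1)\kappa_4=2\tau^2\kb^2\kappa_4=\tau^8\kb^5\eta_1^2
\]
by (R12) and (R4). As a check, the other bracketing gives the same answer from different relations:
\[
\ep(\ep_1\kappa_4)=\tau\kb\eta_1\cdot\eta_4\ep=\tau\kb\eta_1(\nu^2\nu_4+\tau^7\kb^4\eta_1)=\tau^8\kb^5\eta_1^2 .
\]
Here $\eta_1\nu^2\nu_4=\eta\nu^2\nu_5=0$ by (R6).
\end{rem}

\section{The $\kb$-periodic spectrum}\label{sec:periodic}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Each listed generator of $N_j$ lies either in $Z'$ or in the complementary summand spanned by the other standard monomials. Lemma \ref{lem:torsion} applies in $A'$ to those that lie in $Z'$. As in the proof of Theorem \ref{thm:main}, we obtain maps
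\[
Z'/(N_j\cap Z')\longrightarrow\tau^jA'/\tau^{j+1}A'\longrightarrow\tau^jR/\tau^{j+1}R .
\]
The first is surjective, and the composite is injective. Hence $A'\to R$ is injective.

After $\kb$ is inverted, we have $B_k=\kb^{-1}H_{4,k+1}$ and $C_k=0$. Therefore
\[
A'[\kb^{-1}]\cong R[\kb^{-1}]=\pi_{*,*}\mmf[\kb^{-1}].
\]
In this ring, $8=0$ by (R2), and $\tau^{11}=0$ by Lemma \ref{lem:torsion}. Finally, (R2) gives $D_k=0$ for odd $k$, and (R8) gives $D_k=\kb^{-1}\nu\nu_k\kappa$ for $k=2,6$.
\end{proof}

We end with a description of the spectrum after $M$ is inverted too. It uses only standard descent arguments and may be known to experts. We work $2$-locally in the filtered spectrum model of \cite{GIKR}. Localization and completion give the same result once $\kb$ is inverted, because $8\kb=0$.

Let $G=GL_2(\F_3)$, and let $X$ be the motivic analogue of $\TMF(3)$. Since $\TMF(3)$ is a ring spectrum with even homotopy, $X$ is the tower of its $2w$-connective covers.

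\begin{prop}\label{prop:tate}
There is an equivalence $\mmf[M^{-1},\kb^{-1}]\simeq X^{tG}$ of $\mmf$-algebras.
\end{prop}

\begin{proof}
A map is an equivalence if it becomes one both modulo $\tau$ and after inverting $\tau$. The extension $\TMF\to\TMF(3)$ is a faithful $G$-Galois extension \cite[Theorem 7.6]{MM15}. So $\TMF(3)^{hG}\simeq\TMF$, and $\TMF(3)^{tG}\simeq0$ by \cite[Proposition 6.3.3]{Rog08}.

In weight $w$, the homotopy of $X^{hG}$ agrees with that of $\TMF$ in stems $s\ge2w$. Thus inverting $\tau$ in $X^{hG}$ gives $\TMF$, and inverting $\tau$ in $X^{tG}$ gives zero. The homotopy of $X^{hG}/\tau$ is $H^*(G;\pi_*\TMF(3))$, which is the cohomology $E[\De^{-1}]$ of the moduli stack of smooth elliptic curves. It follows that $\mmf\to X^{hG}$ induces an equivalence $\mmf[M^{-1}]\simeq X^{hG}$.

The homotopy of $X$ vanishes in positive filtration, so $X_{hG}[\kb^{-1}]\simeq0$. It remains to show that $\kb$ acts invertibly on $X^{tG}$. By the previous paragraph, it is enough to show that $g$ acts invertibly on $\widehat H^*(G;\pi_*\TMF(3))$. The description of $E$ shows that $g\colon\widehat H^f\to\widehat H^{f+4}$ is bijective for $f\ge1$. The faithfully flat extension of scalars to $\Z_{(2)}[\zeta_3]$ replaces $G$ by $SL_2(\F_3)$, whose Tate cohomology is $4$-periodic. Hence the map is bijective for all $f$.
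\end{proof}

\section{Tables}\label{sec:tables}

In Table \ref{tab:diff}, the class $y$ has index $k$, and $\tilde y$ is a lift of $y$ to $R$.

\begin{longtable}{lllllll}
\caption{The differentials $d_{2r+1}(x)=\tau^ryg^{n_0}$ for $r\ge2$\label{tab:diff}}\\
\toprule
type & $y$ & $k$ & $\tilde y$ & $r$ & $n_0$ & $x$\\
\midrule
$(0,0)$ & $1$ & $0$ & $1$ & $11$ & $6$ & $\De^5h_1$\\
$(0,0)$ & $2\De^k$ & $0,4$ & $[2\De^k]$ & $6$ & $4$ & $\De^{k+3}h_1c$\\
$(0,0)$ & $4\De^k$ & $0,2,4,6$ & $[4\De^k]$ & $2$ & $2$ & $\De^{k+1}h_2d$\\
$(0,-1)$ & $\De^kc$ & $0,1,4,5$ & $\ep_k$ & $4$ & $2$ & $\De^{k+2}h_1$\\
\midrule
$(1,-2)$ & $\De^kh_1$ & $0,4$ & $\eta_k$ & $5$ & $3$ & $\De^{k+2}d$\\
$(1,-2)$ & $\De h_1$ & $1$ & $\eta_1$ & $11$ & $6$ & $\De^6h_1^2$\\
$(1,-3)$ & $\De^kh_1c$ & $0,2,4,6$ & $\nu^2\nu_k$ & $2$ & $1$ & $\De^{k+1}h_2^2$\\
$(1,-3)$ & $\De^kh_1c$ & $1,5$ & $\eta\ep_k$ & $4$ & $2$ & $\De^{k+2}h_1^2$\\
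$(1,1)$ & $\De^kh_2d$ & $0,2,4,6$ & $\nu_k\kappa$ & $2$ & $1$ & $\De^{k+1}d$\\
\midrule
$(2,-4)$ & $\De^kh_1^2$ & $0,1,4,5$ & $H_{2,k}$ & $5$ & $3$ & $\De^{k+2}h_1d$\\
$(2,-4)$ & $\De^2h_1^2$ & $2$ & $\eta_1^2$ & $11$ & $6$ & $\De^7h_1^3$\\
$(2,-2)$ & $\De^kh_2^2$ & $0,2,4,6$ & $\nu\nu_k$ & $2$ & $1$ & $\De^{k+1}h_2$\\
$(2,2)$ & $\De^kd$ & $0,4$ & $\kappa_k$ & $6$ & $3$ & $2\De^{k+3}h_2$\\
\midrule
$(3,-6)$ & $\De^kh_1^3$ & $0,\dots,6$ & $H_{3,k}$ & $3$ & $1$ & $\frac12e_{k+1}\De^{k+1}$\\
$(3,0)$ & $\De^kh_1d$ & $0,1,4,5$ & $\lambda_k$ & $4$ & $2$ & $\De^{k+2}c$\\
$(3,-1)$ & $(k+1)\De^kh_2$ & $0,1,2,4,5,6$ & $\nu_k$ & $2$ & $1$ & $\De^{k+1}$\\
$(3,-1)$ & $2\De^kh_2$ & $0,2,4,6$ & $2\nu_k$ & $2$ & $1$ & $2\De^{k+1}$\\
\bottomrule
\end{longtable}

Table \ref{tab:corr} names each composition factor by a representative in $R$. It omits the powers of $\kb$ and $M$, which are determined by the degree. Congruences on the index $m$ are modulo $8$.

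\begin{longtable}{lll}
\caption{Correction terms in regular degrees of index $m$\label{tab:corr}}\\
\toprule
type & typical elements & composition factors of $\tau R$\\
\midrule
$(0,0)$ & $D_m$, $\kb D_m$, $\nu\nu_m\kappa$ & none\\
$(0,-1)$ & $\ep_m$, $\ep_iD_j$ & $\tau^7$ $(m\equiv3)$\\
$(0,-2)$ & $\ep_i\ep_j$, $\eta_i\lambda_j$ & $\tau^2$ and $2\tau^2$ $(m\equiv1)$; \ $\tau^2D_4$ $(m\equiv5)$\\
$(0,-3)$ & $\nu_i\eta_j$ & $\tau^2\ep_{m-1}$ $(m\equiv1,2,5,6)$; \ $\tau^9$ $(m\equiv4)$\\
$(0,4)$ & $\kappa_i\kappa_j$, $B_m$, $H_{4,m+1}$ & $\tau\ep_m$ $(m\equiv0,1,4,5)$; \ $\tau^8$ $(m\equiv3)$\\
\midrule
$(1,-2)$ & $\eta_m$, $\eta_iD_j$ & none\\
$(1,-3)$ & $\eta_i\ep_j$ & $\tau^7\eta_1$ $(m\equiv4)$\\
$(1,1)$ & $\nu_i\kappa_j$ & $\tau^3\eta_{m-1}$ $(m\equiv1,2,5)$\\
\midrule
$(2,-4)$ & $\eta_i\eta_j$ & none\\
$(2,-2)$ & $\nu_i\nu_j$ & $\tau^4\kappa_{m-2}$ $(m\equiv2,6)$; \ $\tau^{10}\eta_1^2$ $(m\equiv6)$\\
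$(2,1)$ & $\ep_i\kappa_j$ & $\tau H_{2,m}$ $(m\equiv0,1,2,4,5)$\\
$(2,2)$ & $\kappa_m$, $\kappa_iD_j$ & $\tau^6\eta_1^2$ $(m\equiv4)$\\
\midrule
$(3,0)$ & $\eta_i\kappa_j$ & none\\
$(3,-1)$ & $\nu_m$ & $\tau H_{3,m}$ $(m\not\equiv7)$\\
$(3,-2)$ & $\nu_i\ep_j$, $\eta^3B_m$ & $\tau^2\lambda_{m-1}$ $(m\equiv1,2,5,6)$\\
\bottomrule
\end{longtable}

\end{document}
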